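\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Defi}[Lem]{Definition}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\title{The bunches of a quasi-ordinary polar hypersurface\\ via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}\footnote{Mathematics Subject Classification: 32S25, 13J15.}
Garc\'{\i}a Barroso and Gonz\'alez P\'erez proved that the derivative $f_Y$ of a quasi-ordinary polynomial $f$ splits into bunches indexed by the non extremal vertices of the Eggers-Wall tree of $f$. They also showed that the type of this splitting, together with the degrees of the irreducible factors of $f$, gives the tree back. We give a short proof of their theorem. For each cluster of roots of $f$, Hensel's lemma produces a factor of $f_Y$, and a count of degrees shows that nothing is left over. The proof uses no toric geometry, no irreducibility criterion and no reduction to plane curves. The Newton polyhedra on which the earlier proofs rest are obtained as a consequence, and the degrees turn out to be unnecessary in the converse.
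\end{quote}

\section*{Introduction}

Since Teissier's work \cite{T}, local polar varieties have been a standard source of invariants of singularities. Merle \cite{M} split the generic polar curve of a plane branch into bunches, one for each characteristic exponent. For reduced plane curves the bunches are indexed by the vertices of a tree, as Eggers \cite{E}, Garc\'{\i}a Barroso \cite{GB} and Wall \cite{W} showed. These last results rest on a lemma of Kuo and Lu \cite{KL}, which locates the Newton-Puiseux roots of $f_Y$ with respect to those of $f$.

The roots of a {\it quasi-ordinary} polynomial $f\in\CC\{X_1,\dots,X_d\}[Y]$ are again fractional power series. Their contacts are recorded in the {\it Eggers-Wall tree}, which by results of Gau \cite{Gau} and Lipman \cite{L} contains the embedded topological types of the components of $f=0$. However, $f_Y$ need not be quasi-ordinary, and its roots need not be fractional power series. Popescu-Pampu \cite{PP} obtained the decomposition in bunches when $ff_Y$ is quasi-ordinary. The general case, with a converse, is the main theorem of Garc\'{\i}a Barroso and Gonz\'alez P\'erez \cite[Theorem 2]{GBGP}.

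We know of two proofs of this decomposition, and both go through the {\it images} of the polar hypersurface, defined by resultants such as $\Res_Y(T-f,f_Y)$. In \cite{GBGP} the Newton polyhedra of the images are computed by toric base changes, which lead back to Popescu-Pampu's theorem. The factors of $f_Y$ are then found by an irreducibility criterion, proved with toric modifications and Zariski's Main Theorem. Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{GBG1,GBG2} compute such polyhedra by monomial substitutions, which lead back to plane curves. In \cite{GBG2}, which also covers higher derivatives, they conclude with the irreducibility criterion of Rond and Schober \cite{RS}.

In this paper we factor $f_Y$ directly. Suppose that a cluster of roots of $f$ breaks into $t$ smaller clusters. We rescale $Y$ to the size of the cluster, divide $f$ by a monomial and set $X=0$. The result is a complex polynomial with $t$ distinct roots, so it has $t-1$ critical points which are not roots. Hensel's lemma lifts them to $t-1$ roots of $f_Y$. The numbers $t-1$ add up to $\deg f-1$, hence every root of $f_Y$ is found in this way. It follows that the Kuo-Lu lemma holds for all quasi-ordinary polynomials, provided that units are taken in the integral closure of $\CC\{X\}$ (Theorem \ref{KL}). The decomposition in bunches is an immediate consequence.

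Several ingredients are borrowed. Rescaling and differentiating is the classical way to the Kuo-Lu lemma (see \cite{KL,KP}), and it is carried out for quasi-ordinary polynomials in \cite[Section 4]{GBG2}. Rond and Schober prove their criterion by applying Hensel's lemma to a monic polynomial after a monomial rescaling. What we add is to apply Hensel's lemma to the rescaled derivative itself, which is in general not monic, and to finish by counting. This replaces both the computation of polyhedra and the irreducibility criterion.

Beyond textbook algebra we use only the Jung-Abhyankar theorem, which is needed to define the tree. We reprove Theorems 1 and 2 of \cite{GBGP}; the results of that paper on embedded resolutions are not considered here. Everything below remains valid for formal power series over an algebraically closed field of characteristic zero.

\section{The roots of a quasi-ordinary polynomial and the Eggers-Wall tree}

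Put $A=\CC\{X\}$, where $X=(X_1,\dots,X_d)$. Throughout, $f\in A[Y]$ is a {\it quasi-ordinary polynomial}, that is, a Weierstrass polynomial whose discriminant is a monomial times a unit. Let $f_1,\dots,f_s$ be its monic irreducible factors. We assume that $n=\deg f\geq2$, the case $n=1$ being trivial.

The Jung-Abhyankar theorem (see \cite{A,PR}) states that, for some $N$, the polynomial $f$ splits into linear factors over $R=\CC\{X_1^{1/N},\dots,X_d^{1/N}\}$. Let $Z$ and $Z_i$ be the sets of roots of $f$ and $f_i$. They lie in the maximal ideal $\mm$ of $R$. The difference of two distinct roots divides the discriminant, so
\[
\zeta-\eta=X^{o(\zeta,\eta)}\cdot(\text{unit of }R),\qquad 0\neq o(\zeta,\eta)\in\tfrac1N\ZZ^d_{\geq0}.
\]
We set $o(\zeta,\zeta)=+\infty$ and $X^{+\infty}=0$. Inequalities and minima of exponents are taken coordinatewise, and $a<b$ means that $a\leq b$ and $a\neq b$. The following fact is well known (see \cite[Lemma 4.7]{BM}).

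\begin{Lem}\label{ultra}
For $\zeta,\eta,\xi\in Z$ the exponents $a=o(\zeta,\eta)$ and $b=o(\zeta,\xi)$ are comparable. Moreover $o(\eta,\xi)\geq\min\{a,b\}$, with equality if $a\neq b$.
\end{Lem}
{\em Proof.} We may assume that the three roots are distinct. Then $X^au-X^bu'=X^cu''$, with $c=o(\eta,\xi)$ and units $u,u',u''$. The monomial $X^c$ occurs in one of the two terms on the left, say in the first. Then $a\leq c$, so $X^a$ divides $X^bu'$ and $a\leq b$. If $a<b$, the left side is $X^a$ times a unit. \fin

The group $G$ of characters of $\frac1N\ZZ^d/\ZZ^d$ acts on $R$ by $\sigma\cdot X^a=\sigma(a)X^a$. This action preserves $o$. Its ring of invariants is $A$, so its orbits in $Z$ are $Z_1,\dots,Z_s$. Hence the totally ordered set $V_i$ and the {\it order of coincidence} $k(f_i,f_j)$, given by
\[
V_i=\{o(\zeta,\eta):\eta\in Z\},\qquad k(f_i,f_j)=\max\{o(\zeta,\eta):\eta\in Z_j\},
\]
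do not depend on the choice of $\zeta\in Z_i$. The finite values $\lambda_1<\dots<\lambda_g$ of $o$ on $Z_i\times Z_i$ are the {\it characteristic exponents} of $f_i$. Omitting the index $i$, we put $\lambda_{g+1}=+\infty$ and
\[
M_l=\ZZ^d+\ZZ\lambda_1+\dots+\ZZ\lambda_l,\qquad n_l=[M_l:M_{l-1}],\qquad e_l=n_{l+1}\cdots n_g .
\]

We recall the tree of \cite{W,PP,GBGP}. The {\it branch} $\theta_f(f_i)$ is the path with vertices $P^{(i)}_\lambda$, for $\lambda\in\{0\}\cup V_i$, taken in increasing order. By Lemma \ref{ultra}, the sets $V_i$ and $V_j$ have the same elements $\leq k(f_i,f_j)$, and for each $\lambda$ the relation $k(f_i,f_j)\geq\lambda$ between $i$ and $j$ is transitive. We glue any two branches along these common initial parts. This gives a tree $\theta_f(f)$, ordered away from its base vertex $P_0=P_0^{(i)}$, in which
\begin{equation}\label{glue}
P^{(i)}_\lambda\in\theta_f(f_j)\iff\lambda\leq k(f_i,f_j).
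\end{equation}

\begin{Defi}\label{tree}
For $P=P^{(i)}_\lambda$ put $v(P)=\lambda$. If $\lambda\neq0$, put $\gamma(P)=n_1\cdots n_r$, where $r$ is the number of characteristic exponents of $f_i$ which are $<\lambda$. Let $\gamma_f$ be the $1$-chain in which the edge ending at $P$ has coefficient $\gamma(P)$. The Eggers-Wall tree of $f$ is the triple $(\theta_f(f),\gamma_f,v)$.
\end{Defi}

The proof of Lemma \ref{clusters} will confirm that $\gamma(P)$ does not depend on $i$. A vertex $P$ is {\it non extremal} if $v(P)\neq0,+\infty$. Its coefficient in $-\partial\gamma_f$ is then
\begin{equation}\label{cP}
c_P=\sum_{P'}\gamma(P')-\gamma(P),
\end{equation}
where $P'$ runs through the immediate successors of $P$. Since no $k(f_i,f_j)$ is zero, $P_0$ has a single successor $P_1$. This vertex is non extremal, it lies on every branch, and $\gamma(P_1)=1$.

\section{The bunches of $f_Y$ and the Newton polyhedra of its images}

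Let $h$ be a monic irreducible factor of $f_Y=\frac1n\frac{\partial f}{\partial Y}$ in $A[Y]$. The resultant $\Res_Y(f_i,h)$ divides the discriminant of $f$, so it is a monomial $X^{\rho(f_i,h)}$ times a unit.

\begin{Defi}
A bunch of $f_Y$ is the product, with multiplicities, of all the monic irreducible factors $h$ which share one value $(q_1,\dots,q_s)$ of
\[
\Bigl(\frac{\rho(f_1,h)}{\deg h},\dots,\frac{\rho(f_s,h)}{\deg h}\Bigr).
\]
The type of $f_Y$ is the set of vectors $(q_1,\dots,q_s;\deg b)$, one for each bunch $b$.
\end{Defi}

For $\lambda\neq+\infty$, and with $r$ as in Definition \ref{tree}, put
\begin{equation}\label{nu}
\nu_i(P^{(i)}_\lambda)=e_r\lambda+\sum_{l=1}^r(e_{l-1}-e_l)\lambda_l .
\end{equation}
For any non extremal vertex $Q=P^{(j)}_\lambda$ put $\nu_i(Q)=\nu_i(\pi_iQ)$, where $\pi_iQ=P^{(i)}_{\min\{\lambda,k(f_i,f_j)\}}$ is the last vertex of $\theta_f(f_i)$ which is $\leq Q$.

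For monic $p,h\in A[Y]$, the image of $h=0$ under $(X,Y)\mapsto(X,p(X,Y))$ is defined by $\psi_p(h)=\Res_Y(T-p,h)\in A[T]$. The {\it Newton polyhedron} $\NN(\psi)$ of $\psi\in A[T]$ is the convex hull of $\operatorname{supp}\psi+\RR^{d+1}_{\geq0}$. As in \cite{GBGP}, the symbol $\frac{c}{\overline q}$ stands for $\NN(T^c-X^{cq})$.

In the two theorems below, $P$ runs through the non extremal vertices of $\theta_f(f)$.

\begin{The}\label{New}
The Newton polyhedra of the images of $f_Y=0$ are the Minkowski sums
\[
\NN(\psi_{f_i}(f_Y))=\sum_P\frac{c_P}{\overline{\nu_i(P)}},\qquad
\NN(\psi_f(f_Y))=\sum_P\frac{c_P}{\overline{\nu_1(P)+\dots+\nu_s(P)}} .
\]
\end{The}

\begin{The}\label{main}
Let $f$ be a quasi-ordinary polynomial, as above.
\begin{enumerate}
\item The bunches of $f_Y$ correspond bijectively to the vertices $P$, and the type of $f_Y$ is
\[
\{(\nu_1(P),\dots,\nu_s(P);\,c_P)\}_P .
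\]
For irreducible $f$ this reads $\{(\nu_1(P^{(1)}_{\lambda_l});\,n_1\cdots n_{l-1}(n_l-1))\}_{l=1}^g$.
\item The type of $f_Y$ determines the degrees of $f_1,\dots,f_s$ and the Eggers-Wall tree of $f$.
\end{enumerate}
\end{The}

\begin{Rem}
These are Theorems 1 and 2 of \cite{GBGP}, except that there the degrees of the $f_i$ are among the data in assertion 2. In \cite{GBGP} the second theorem is deduced from the first. Here the proof of Theorem \ref{main} does not involve Newton polyhedra.
\end{Rem}

\section{Clusters of roots and Hensel's lemma}

\subsection{The tree in terms of the roots}

We first express $\gamma$, $\nu_i$ and $c_P$ in terms of the roots of $f$. These facts are essentially known, and we prove them for completeness. For the count by characters see \cite{L} and \cite[Section 5]{GBG1}. For the description of the Eggers-Wall tree of a plane curve as a quotient of the tree of clusters see \cite{GGP}.

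\begin{Lem}\label{count}
Let $P=P^{(i)}_\lambda$ and $\zeta\in Z_i$.
\begin{enumerate}
\item If $\lambda\neq0$, then $Z_i$ consists of $\gamma(P)$ congruence classes modulo $X^\lambda$, all of the same size. In particular $\gamma(P^{(i)}_{+\infty})=\deg f_i$.
\item If $\lambda\neq+\infty$, then $\nu_j(P)=\sum_{\eta\in Z_j}\min\{\lambda,o(\zeta,\eta)\}$ for $j=1,\dots,s$.
\end{enumerate}
\end{Lem}
{\em Proof.} 1. Write $\zeta=\sum\zeta_aX^a$, so that $\sigma\zeta-\zeta=\sum(\sigma(a)-1)\zeta_aX^a$ for $\sigma\in G$. If this series is not zero, its least exponent is $o(\zeta,\sigma\zeta)$. The exponents obtained in this way are exactly $\lambda_1,\dots,\lambda_g$. Hence no $\zeta_{\lambda_l}$ vanishes, and $o(\zeta,\sigma\zeta)$ is the first $\lambda_l$ with $\sigma(\lambda_l)\neq1$, or $+\infty$ if there is none. Therefore the stabilizer of the class of $\zeta$ modulo $X^\lambda$ consists of the characters which are trivial on $M_r$. Its index in $G$ is $[M_r:\ZZ^d]=\gamma(P)$, and $G$ permutes the classes transitively.

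2. By assertion 1, exactly $e_r$ roots $\eta\in Z_i$ satisfy $o(\zeta,\eta)\geq\lambda$, and exactly $e_{l-1}-e_l$ satisfy $o(\zeta,\eta)=\lambda_l$. This is the claim for $j=i$. For any $j$, put $\kappa=k(f_i,f_j)$ and choose $\zeta'\in Z_j$ with $o(\zeta,\zeta')=\kappa$. Lemma \ref{ultra} and the maximality of $\kappa$ give $o(\zeta,\eta)=\min\{\kappa,o(\zeta',\eta)\}$ for $\eta\in Z_j$. So the sum equals $\sum_{\eta\in Z_j}\min\{v(\pi_jP),o(\zeta',\eta)\}$, which is $\nu_j(\pi_jP)$ by the first case. \fin

Let $P<P'$ be consecutive vertices of $\theta_f(f_i)$, with $v(P')\neq+\infty$. Only the roots $\eta\in Z_i$ congruent to $\zeta$ modulo $X^{v(P')}$ contribute differently to $\nu_i(P)$ and $\nu_i(P')$. Thus
\begin{equation}\label{slope}
\nu_i(P')-\nu_i(P)=\frac{\deg f_i}{\gamma(P')}\,\bigl(v(P')-v(P)\bigr).
\end{equation}

\begin{Lem}\label{order}
For non extremal vertices $P$ and $Q$, we have $P\leq Q$ if and only if $\nu_i(P)\leq\nu_i(Q)$ for all $i$. It suffices to test one index $i$ such that $P\in\theta_f(f_i)$. In particular, $(\nu_1(P),\dots,\nu_s(P))$ determines $P$.
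\end{Lem}
{\em Proof.} By (\ref{slope}), $\nu_i$ is strictly increasing along $\theta_f(f_i)$. So $\nu_i(P)\leq\nu_i(Q)$ means that $\pi_iP\leq\pi_iQ$. This holds for all $i$ if $P\leq Q$. Conversely, if $P\in\theta_f(f_i)$, it gives $P=\pi_iP\leq\pi_iQ\leq Q$. \fin

\begin{Defi}
For a vertex $P\neq P_0$, let $Z_P$ be the union of the sets $Z_i$ such that $P\in\theta_f(f_i)$. A cluster over $P$ is a set
\[
B=\{\eta\in Z: o(\zeta,\eta)\geq v(P)\},\qquad\text{with }\zeta\in Z_P .
\]
If $P$ is non extremal, $t_B$ is the number of congruence classes in $B$ modulo $X^{v(P)}\mm$.
\end{Defi}

By the definition of $V_i$, some $\eta\in B$ satisfies $o(\zeta,\eta)=v(P)$. Hence $B$ determines $P$, and $t_B\geq2$ when $P$ is non extremal.

\begin{Lem}\label{clusters}
For each non extremal vertex $P$ we have $c_P=\sum_{B\text{ over }P}(t_B-1)\geq1$. Moreover $\sum_Pc_P=n-1$.
\end{Lem}
{\em Proof.} By (\ref{glue}), a cluster over a vertex $Q$ meets $Z_j$ if and only if $Q\in\theta_f(f_j)$. So the clusters over $Q$ form a partition of $Z_Q$, and there are $\gamma(Q)$ of them by Lemma \ref{count}.

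If $P'$ follows $P$ on $\theta_f(f_i)$ and $\zeta\in Z_i$, then $o(\zeta,\eta)>v(P)$ is equivalent to $o(\zeta,\eta)\geq v(P')$. Hence the classes in $Z_P$ modulo $X^{v(P)}\mm$ are the clusters over the immediate successors of $P$. This gives $\sum_Bt_B=\sum_{P'}\gamma(P')$, and the first formula follows from (\ref{cP}). Finally, the sum of (\ref{cP}) over all $P$ telescopes to $\sum_i\gamma(P^{(i)}_{+\infty})-\gamma(P_1)=n-1$. \fin

\subsection{A reminder of commutative algebra}

We write $\bar H\in\CC[W]$ for the reduction of $H\in R[W]$ modulo $\mm$. The ring $R$ is Henselian, and we use this in the following standard form \cite[Tag 04GG]{St}, in which $H$ need not be monic.

\medskip\noindent
{\bf Hensel's lemma.} {\it Let $H\in R[W]$, and suppose that $\bar H=p_0q_0$, where $p_0,q_0\in\CC[W]$ are coprime and $p_0$ is monic. Then $H$ has a monic divisor $p$ in $R[W]$ with $\bar p=p_0$.}

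\medskip\noindent
Concretely, $p$ is the product of the Weierstrass polynomials of $H$ at the distinct roots of $p_0$.

Let $K$ be the fraction field of $A$, let $\Omega\supset R$ be an algebraic closure of $K$, and let $\OO$ be the integral closure of $A$ in $\Omega$. It contains $R$ and the roots of all monic polynomials over $R$. For $x\in\OO$ and $a\in\frac1N\ZZ^d_{\geq0}$ we write
\[
x\sim X^a\qquad\text{if }x/X^a\text{ is a unit of }\OO .
\]
Since $R$ is integrally closed, $\OO\cap\operatorname{Frac}R=R$. So for $x\in R$ the relation means that $x/X^a$ is a unit of $R$. In particular $X^b\sim X^a$ forces $a=b$, and thus $x\sim X^a$ holds for at most one $a$. A $K$-automorphism of $\Omega$ preserves $\OO$ and multiplies $X^a$ by a root of unity. Therefore, if $x\sim X^a$, the same is true of every conjugate of $x$ over $K$.

\subsection{A Kuo-Lu lemma for all quasi-ordinary polynomials}

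From now on we consider only clusters over non extremal vertices. Let $B$ be a cluster over $P$ and let $\zeta\in B$. For $\eta\in Z$ put
\[
\mu_B(\eta)=\min\{v(P),o(\zeta,\eta)\}.
\]
By Lemma \ref{ultra} this does not depend on $\zeta$. It equals $v(P)$ if $\eta\in B$, and it equals $o(\zeta,\eta)<v(P)$ otherwise. We say that $\tau\in\OO$ is {\it attached} to $B$ if
\begin{equation}\label{att}
\tau-\eta\sim X^{\mu_B(\eta)}\qquad\text{for all }\eta\in Z .
\end{equation}

\begin{The}\label{KL}
Every root of $f_Y$ in $\Omega$ is attached to exactly one cluster. The number of roots attached to $B$, counted with multiplicity, is $t_B-1$.
\end{The}
{\em Proof.} Fix a cluster $B$ over $P$ and a root $\zeta\in B$, and put $\lambda=v(P)$ and $t=t_B$. Consider the following polynomials of $R[W]$:
\[
\ell_\eta(W)=\frac{\zeta+X^\lambda W-\eta}{X^{\mu_B(\eta)}}\quad(\eta\in Z),\qquad F=\prod_{\eta\in Z}\ell_\eta .
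\]
Up to a non zero factor independent of $W$, the polynomial $F$ is $f(\zeta+X^\lambda W)$. Likewise its derivative $F'$ is $f_Y(\zeta+X^\lambda W)$.

If $\eta\notin B$, then $\bar\ell_\eta$ is a non zero constant. If $\eta\in B$, then $\bar\ell_\eta=W-\alpha$, where $\alpha$ is the constant term of $(\eta-\zeta)/X^\lambda$. These constant terms take exactly $t$ values $\alpha_1,\dots,\alpha_t$. Thus $\bar F=C\prod_{j=1}^t(W-\alpha_j)^{m_j}$, with $C\in\CC^*$ and $m_j\geq1$. In characteristic zero, $\bar F'$ has degree $\deg\bar F-1$ and vanishes at $\alpha_j$ to order exactly $m_j-1$. Hence
\[
\bar F'=p_0\cdot C_1\prod_{j=1}^t(W-\alpha_j)^{m_j-1},
\]
where $C_1\in\CC^*$ and $p_0$ is monic, of degree $t-1$ and prime to $\bar F$. By Hensel's lemma, $F'$ has a monic divisor $p\in R[W]$ with $\bar p=p_0$.

Let $w\in\OO$ be a root of $p$, and let $S=R[w]$, a finite $R$-module. Since $\bar p$ and $\bar F$ are coprime, the ideal $(p,F)+\mm R[W]$ contains $1$. Evaluating at $w$ gives $S=F(w)S+\mm S$, so $F(w)$ is a unit of $S$ by Nakayama's lemma. Then all its factors $\ell_\eta(w)$ are units. This says that the root $\tau=\zeta+X^\lambda w$ of $f_Y$ satisfies (\ref{att}). As $p$ divides $F'$, at least $t_B-1$ roots of $f_Y$, counted with multiplicity, are attached to $B$.

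No $\tau$ is attached to two clusters, because $\tau$ determines the exponents in (\ref{att}) and $B$ is the set of those $\eta$ for which the exponent is greatest. By Lemma \ref{clusters}, the numbers $t_B-1$ add up to $n-1=\deg f_Y$. So we have found all the roots of $f_Y$. \fin

\section{The proofs of the results on the bunches of $f_Y$}

For a non extremal vertex $P$, let $b_P=\prod(Y-\tau)$, where $\tau$ runs, with multiplicity, through the roots of $f_Y$ attached to clusters over $P$.

\begin{Cor}\label{bP}
We have $f_Y=\prod_Pb_P$, with $b_P\in A[Y]$ of degree $c_P\geq1$. Every root $\tau$ of $b_P$ satisfies
\begin{equation}\label{val}
f_i(\tau)\sim X^{\nu_i(P)}\qquad\text{for }i=1,\dots,s .
\end{equation}
\end{Cor}
{\em Proof.} The factorization and the degrees are given by Theorem \ref{KL} and Lemma \ref{clusters}. To get (\ref{val}), multiply the relations (\ref{att}) for $\eta\in Z_i$ and use Lemma \ref{count}. Since $f_i\in K[Y]$, the conjugates of $\tau$ over $K$ also satisfy (\ref{val}). They are roots of $f_Y$ of the same multiplicity as $\tau$, and by Lemma \ref{order} they belong to the same factor $b_P$. Hence the coefficients of $b_P$ lie in $K\cap\OO=A$. \fin

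\noindent{\bf Proof of Theorem \ref{New}.}
Fix $P$, and put $c=c_P$ and $q=\nu_i(P)$. Up to sign,
\[
\psi_{f_i}(b_P)=\prod_{b_P(\tau)=0}\bigl(T-f_i(\tau)\bigr)=T^c+a_1T^{c-1}+\dots+a_c .
\]
By (\ref{val}), $a_l/X^{lq}$ lies in $\OO\cap\operatorname{Frac}R=R$, and it is a unit for $l=c$. So $\NN(\psi_{f_i}(b_P))=\frac{c}{\overline q}$. Now $\psi_{f_i}(f_Y)=\prod_P\psi_{f_i}(b_P)$, and the Newton polyhedron of a product is the Minkowski sum of those of the factors. The same argument applies to $f$, with $q=\nu_1(P)+\dots+\nu_s(P)$. \fin

\noindent{\bf Proof of Theorem \ref{main}.}
1. If $h$ is a monic irreducible factor of $b_P$, then (\ref{val}) gives
\[
\Res_Y(f_i,h)=\pm\prod_{h(\tau)=0}f_i(\tau)\sim X^{(\deg h)\,\nu_i(P)} .
\]
So $\rho(f_i,h)/\deg h=\nu_i(P)$ for all $i$. By Lemma \ref{order}, distinct vertices give distinct vectors. Therefore the bunches of $f_Y$ are the polynomials $b_P$, and the type is as stated. If $f$ is irreducible, (\ref{cP}) gives $c_P=n_1\cdots n_l-n_1\cdots n_{l-1}$ for $P=P^{(1)}_{\lambda_l}$.

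2. As in \cite{GBGP}, we recover first the shape of the tree, then $\gamma_f$, then $v$. By assertion 1 the elements of the type can be identified with the non extremal vertices, and Lemma \ref{order} tells us how they are ordered. By the same lemma, the last non extremal vertex of $\theta_f(f_i)$ is the least of the vertices at which $\nu_i$ takes its greatest value. We attach $P^{(i)}_{+\infty}$ after it, for each $i$, and we attach $P_0$ before the least vertex $P_1$. This rebuilds $\theta_f(f)$ with its branches.

By Lemma \ref{clusters} we know $n=1+\sum_Pc_P$. By (\ref{slope}) we have
\[
\nu_i(P_1)=(\deg f_i)\,v(P_1),\qquad\text{hence}\qquad \nu_1(P_1)+\dots+\nu_s(P_1)=n\,v(P_1).
\]
The second equality gives $v(P_1)$, which is not zero, and then the first gives $\deg f_i$.

Starting from $\gamma(P^{(i)}_{+\infty})=\deg f_i$, formula (\ref{cP}) gives all the $\gamma(P)$ by descending induction. Starting from $v(P_1)$, formula (\ref{slope}) then gives all the $v(P)$ by ascending induction. \fin

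\section{An example}

Let $f=Y^4-X_1Y^3+aY+X_1^4X_2$, where $a=X_1^3X_2(X_1+X_2)$. Then
\begin{align*}
f(X_1W)&=X_1^4\,\bigl(W^4-W^3+X_2(X_1+X_2)W+X_2\bigr),\\
f(X_1X_2^{1/3}W)&=X_1^4X_2\,\bigl(1-W^3+X_2^{1/3}(W^4+(X_1+X_2)W)\bigr).
\end{align*}
By Hensel's lemma the roots of $f$ are $X_1u_0$ and $X_1X_2^{1/3}u_j$, for $j=1,2,3$, where $u_0(0)=1$ and the $u_j(0)$ are the three cube roots of unity. So $f=f_1f_2$ is quasi-ordinary, with $\deg f_1=1$ and $\deg f_2=3$. The discriminant of $4f_Y=4Y^3-3X_1Y^2+a$ is $108\,a\,(X_1^3-4a)$. It is divisible by $X_1+X_2$, so $f_Y$ is not quasi-ordinary.

There are two non extremal vertices, with $v(P_1)=(1,0)$ and $v(P_2)=(1,\frac13)$. The clusters over them are $Z$ and $Z_2$. Up to a translation of $W$, the proof of Theorem \ref{KL} runs as follows:
\[
\begin{array}{c|c|c|c|c}
 & \bar F & \bar F' & p_0 & (\nu_1,\nu_2;\,c_P)\\ \hline
P_1 & W^3(W-1) & W^2(4W-3) & W-3/4 & ((1,0),(3,0);\,1)\\
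P_2 & 1-W^3 & -3W^2 & W^2 & ((1,0),(3,1);\,2)
\end{array}
\]
The last column is the type of $f_Y$. From it we recover $n=4$ and $v(P_1)=\frac14(4,0)$, then the degrees $1$ and $3$, then $\gamma(P_2)=3-2=1$, and finally $v(P_2)=(1,0)+\frac13(0,1)$.

\end{document}
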